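\documentclass{amsart}
\usepackage{mathptmx, amssymb, mathtools, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
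\newcommand{\Aff}{\mathbb{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\to}{\longrightarrow}
\newcommand{\floor}[1]{{\left\lfloor #1 \right\rfloor}}
\newcommand{\ceil}[1]{{\left\lceil #1 \right\rceil}}

\begin{document}
\title{Sharp bounds on the $b$-invariant that force $F$-regular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a normal graded ring of characteristic zero and dimension $d\ge3$, with an isolated singularity, generated in degrees at most $\delta$. We prove that $R$ has $F$-regular type if $b(R)\le-(d-2)\delta$, and that this bound is sharp for every $d$ and $\delta$. For standard-graded Cohen-Macaulay rings with $d\ge4$, the sharp bound is $b(R)\le 3-d$.

We also construct Cohen-Macaulay counterexamples of dimension three to the conjecture of Okuma, Watanabe, and Yoshida that $b(R)<0$ suffices. Together, these results settle the cases left open by the counterexamples of Maithani, Singh, and Watanabe.
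\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{graded ring} we mean an $\NN$-graded domain $R$, finitely generated over a field ${[R]}_0$ of characteristic zero; its homogeneous maximal ideal is denoted by $\frakm$. When $R$ is normal, the graded canonical module $\omega_R$ and its dual $\omega_R^{-1}\colonequals\Hom_R(\omega_R,R)$ give rise to the integers
\[
a(R)\colonequals-\min\{i\mid{[\omega_R]}_i\neq0\}
\qquad\text{and}\qquad
b(R)\colonequals\min\{i\mid{[\omega_R^{-1}]}_i\neq0\},
\]
introduced in \cite{GW} and \cite{OWY} respectively. Okuma, Watanabe, and Yoshida showed that a normal graded ring of dimension two with $b(R)<0$ has $F$-regular type, and conjectured this for isolated singularities of any dimension \cite[Proposition~3.4, Conjecture~2.3]{OWY}.

Maithani, Singh, and Watanabe \cite[Theorem~3.2]{MSW} found counterexamples in each dimension $d\ge3$. Their rings can be taken to be Cohen-Macaulay or standard-graded when $d\ge4$, and to be both when $d\ge5$. Three cases were thus left open: Cohen-Macaulay rings of dimension three, standard-graded rings of dimension three, and standard-graded Cohen-Macaulay rings of dimension four. More generally, one may ask how negative $b(R)$ has to be for the conclusion of the conjecture to hold.

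The answer involves the degrees of the generators. Let $\delta(R)$ be the least integer $\delta$ such that the homogeneous elements of degrees $1,\dots,\delta$ generate an $\frakm$-primary ideal. This is at most the largest degree of an algebra generator, and equals $1$ for a standard-graded ring. In Section~\ref{section:bound} we prove that for a normal graded ring $R$ of dimension $d\ge3$ with an isolated singularity,
\[
b(R)\ \le\ -(d-2)\,\delta(R)\quad\implies\quad R\text{ has $F$-regular type};
\]
see Theorem~\ref{theorem:main}. The ring is not assumed to be Cohen-Macaulay or $\QQ$-Gorenstein. The proof combines extremal contractions of $\Proj R$ with a characterization of polynomial rings, obtained in Section~\ref{section:polynomial}. Section~\ref{section:standard} treats the next value of $b(R)$ for standard-graded rings: if $d\ge4$ and $b(R)\le3-d$, then $R$ has $F$-regular type unless $\Proj R$ is a scroll over a curve of positive genus, Theorem~\ref{theorem:standard}.

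Section~\ref{section:examples} shows that these results are sharp. For all $d\ge3$ and $\delta\ge1$, there is an isolated singularity with $\delta(R)=\delta$ and $b(R)=1-(d-2)\delta$ that does not have $F$-regular type. Given $b<0$, a standard-graded counterexample to the conjecture, of dimension $d$ and with $b$-invariant $b$, exists precisely when $b\ge3-d$; a Cohen-Macaulay one exists precisely when $b\ge4-d$, Theorem~\ref{theorem:sharp}. In particular, the conjecture is true in the second and third cases above. It is false in the first: Theorem~\ref{theorem:rees} gives counterexamples with rational singularities in each dimension $d\ge3$, and these show that the coefficient $d-2$ is optimal for Cohen-Macaulay rings as well.

\section{Generalities}
\label{section:generalities}

The invariants and properties of normal graded rings that we consider are unaffected by extending the ground field. Descending to a finitely generated field and embedding it in $\CC$, we assume from now on that ${[R]}_0=\CC$. Recall that $R$ has \emph{$F$-regular type} if a model of $R$ over a finitely generated $\ZZ$-algebra has $F$-regular fibers over a dense set of closed points. Such a ring is Cohen-Macaulay, and the property is inherited by algebra retracts. We follow \cite{KM} for the notions of klt and log canonical pairs.

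\subsection*{Differential forms}

For a normal graded ring $R$, we regard $\omega_R$ as the module of forms of top degree on the smooth locus of $\Spec R$, graded so that $\deg dx=\deg x$. A nonzero element $\eta$ of $\omega_R^{-1}$ is then an anticanonical section, and has an effective divisor $\divv\eta$ on $\Spec R$.

Let $T$ be a graded ring of dimension $s$, not necessarily normal, and let $x_1,\dots,x_s$ be algebraically independent homogeneous elements. The form $dx_1\wedge\dots\wedge dx_s$ is a nonzero element of the canonical module of the normalization of $T$, which is a submodule of $\omega_T$. Hence
\begin{equation}
\label{equation:jacobian}
{[H^s_\frakm(T)]}_{-j}\neq0\qquad\text{for }\ j=\deg x_1+\dots+\deg x_s.
\end{equation}

Note that $\delta(R)\le\delta$ if and only if $R$ is finite over the subalgebra generated by the elements of degree at most $\delta$. This condition passes to graded quotients and to their normalizations.

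\subsection*{$\QQ$-divisors}

Let $R$ be a normal graded ring of dimension at least two. Dividing all degrees by their greatest common divisor rescales $b(R)$ and $\delta(R)$ by the same factor. Once this is done, \cite{Demazure} provides an ample $\QQ$-divisor $D$ on $X\colonequals\Proj R$ with
\[
R\ =\ \varGamma_*(X,D)\ \colonequals\ \bigoplus_{j\ge0}H^0(X,\calO_X(\floor{jD})).
\]
The sheaf associated to $R(j)$ is $\calO_X(\floor{jD})$, and the punctured spectrum of $R$ is
\[
q\colon\ U\ =\ \Spec_X\bigoplus_{j\in\ZZ}\calO_X(\floor{jD})\ \to\ X.
\]
The \emph{cone} over a subvariety $F$ of $X$ is the closure of $q^{-1}(F)$ in $\Spec R$, with its reduced structure.

Write $D=\sum(s_i/t_i)G_i$ with distinct prime divisors $G_i$ and fractions in lowest terms, and set $D'\colonequals\sum(1-1/t_i)G_i$. By \cite[Theorem~2.8]{Watanabe}, see also \cite[\S3]{OWY}, one has $K_U=q^*(K_X+D')$ and
\[
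{[\omega_R^{\pm1}]}_j\ =\ H^0\big(X,\calO_X(\floor{\pm(K_X+D')+jD})\big).
\]
A nonzero element $\eta\in{[\omega_R^{-1}]}_{-r}$ thus determines an effective $\QQ$-divisor $\Delta$ on $X$ with
\begin{equation}
\label{equation:delta}
-(K_X+D')\ \sim_\QQ\ rD+\Delta\qquad\text{and}\qquad q^*\Delta\ =\ (\divv\eta)|_U.
\end{equation}

Suppose $R$ has an isolated singularity. For $0\neq h\in{[R]}_j$ with $j>0$, the open set $\{h\neq0\}$ of $X$ is the quotient of the smooth variety $\{h=1\}\subseteq U$ by the $j$-th roots of unity, with branch divisor $D'$, and the action map $\CC^\times\times\{h=1\}\to U$ is \'etale. It follows that $X$ is $\QQ$-factorial and, by \cite[Proposition~5.20]{KM}, that $(X,D')$ is klt. Likewise, $(X,D'+\Delta)$ is log canonical if and only if $(U,q^*\Delta)$ is.

\subsection*{A criterion for $F$-regular type}

The following is standard.

\begin{lemma}
\label{lemma:criterion}
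Suppose $R=\varGamma_*(X,D)$ has an isolated singularity. If there is an effective $\QQ$-divisor $\Theta$ such that $(X,D'+\Theta)$ is log canonical and $-(K_X+D'+\Theta)$ is ample, then $R$ has $F$-regular type.
\end{lemma}

\begin{proof}
Multiplying $\Theta$ by a rational number slightly less than $1$ makes the pair klt. Adding a general ample $\QQ$-divisor, we may further assume that $-(K_X+D'+\Theta)\sim_\QQ\epsilon D$ with $\epsilon>0$. Let $\Theta_V$ be the closure of $q^*\Theta$ in $V\colonequals\Spec R$; then $K_V+\Theta_V$ is $\QQ$-Cartier. The exceptional divisor of $\Spec_X\bigoplus_{j\ge0}\calO_X(\floor{jD})\to V$ is a copy of $X$, with different $D'+\Theta$ and log discrepancy $\epsilon$. By inversion of adjunction, $(V,\Theta_V)$ is klt. Takagi \cite{Takagi} proved that klt pairs have strongly $F$-regular type.
\end{proof}

\subsection*{Residues}

Let $\Sigma$ be a prime divisor on a normal variety $V$, with normalization $\Sigma^\nu$, and let $\Theta$ be an effective $\QQ$-divisor whose support does not contain $\Sigma$. Suppose $\sigma$ is a rational $N$-canonical form on $V$ with divisor $-N(\Sigma+\Theta)$. Its Poincar\'e residue is a nonzero rational $N$-canonical form on $\Sigma^\nu$, with divisor $-N\Diff(\Theta)$, and the different $\Diff(\Theta)$ is effective; see \cite[\S4.1]{Kollar}. When $V$ is the spectrum of a graded ring and $\sigma$ is homogeneous, the residue is homogeneous of the same degree as $\sigma$.

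\begin{theorem}[Kawakita \cite{Kawakita}]
\label{theorem:kawakita}
With the notation above, $(V,\Sigma+\Theta)$ is log canonical near $\Sigma$ if and only if $(\Sigma^\nu,\Diff(\Theta))$ is log canonical.
\qed
\end{theorem}

No upper bound on the coefficients of $\Theta$ is assumed in this theorem.

\section{A characterization of polynomial rings}
\label{section:polynomial}

For a normal graded ring $B$, let $\Omega_B\subseteq\omega_B$ be the graded submodule of forms that are regular on a resolution of $\Spec B$. It does not depend on the resolution. The next result is a weighted analogue of Fujita's characterization of projective space by the vanishing of adjoint linear systems \cite{Fujita:quasi}.

\begin{theorem}
\label{theorem:polynomial}
Let $B$ be a normal graded ring of dimension $e\ge2$ with $\delta(B)\le\delta$. If ${[\Omega_B]}_j=0$ for all $j\le(e-1)\delta$, then $B$ is a polynomial ring on homogeneous elements of degree at most $\delta$.
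\end{theorem}

We first record a form of the Grauert-Riemenschneider vanishing theorem.

\begin{lemma}
\label{lemma:vanishing}
For $B$ a normal graded ring of dimension at least two, ${[H^i_\frakm(\Omega_B)]}_j=0$ for all $i$ and all $j>0$.
\end{lemma}

\begin{proof}
After rescaling, $B=\varGamma_*(X,D)$. Let $\mu\colon Y\to X$ be a resolution such that $\mu^*D$ has simple normal crossing support. The variety $W\colonequals\Spec_Y\bigoplus_{j\ge0}\calO_Y(\floor{j\mu^*D})$ is proper and birational over $\Spec B$, and its singularities are toroidal, hence rational. Therefore
\[
\Omega_B\ =\ H^0(W,\omega_W)\ =\ \bigoplus_{j>0}H^0\big(Y,\calO_Y(K_Y+\ceil{j\mu^*D})\big),
\]
and the sheaf on $X$ associated to $\Omega_B(j)$ is $\mu_*\calO_Y(K_Y+\ceil{j\mu^*D})$. For $j>0$, this sheaf has ${[\Omega_B]}_j$ as its space of sections, and it has no higher cohomology by the absolute and relative Kawamata-Viehweg vanishing theorems.
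\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:polynomial}]
From a minimal set of homogeneous algebra generators of $B$, select those of degree at most $\delta$, say $x_1,\dots,x_N$, with degrees $w_1\le\dots\le w_N$. Then $B$ is a finite module over the corresponding polynomial ring $P$ in $N$ variables. Set $w\colonequals\sum w_i$.

Let $M$ be a finitely generated graded $P$-module of depth $c$. If the Koszul homology $H_{N-c}(x_1,\dots,x_N;M)$ is nonzero in degree $j$, then $P(-j)$ is a summand of the last module in the minimal resolution of $M$, so $\Ext^{N-c}_P(M,P(-w))$ has a minimal generator of degree $w-j$. By local duality,
\begin{equation}
\label{equation:koszul}
{[H_{N-c}(x_1,\dots,x_N;M)]}_j\neq0\quad\implies\quad{[H^c_\frakm(M)]}_{j-w}\neq0.
\end{equation}

Take $M=\Omega_B$. A nonzero homogeneous element of $H_{N-c}(x_1,\dots,x_N;M)$ has degree greater than $(e-1)\delta$ plus the sum of $N-c$ of the $w_i$. Thus $H^c_\frakm(\Omega_B)$ is nonzero in some degree greater than $(e-1-c)\delta$, and Lemma~\ref{lemma:vanishing} forces $c=e$. So $\Omega_B$ is a maximal Cohen-Macaulay module. It agrees with $\omega_B$ in codimension one, whence $\Omega_B=\omega_B$. It follows that $B=\Hom_B(\omega_B,\omega_B)=\Ext^{N-e}_P(\omega_B,P(-w))$ is Cohen-Macaulay, and that
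\begin{equation}
\label{equation:a}
a(B)\ <\ -(e-1)\delta.
\end{equation}

Suppose $p\colonequals N-e$ is positive. Choose a nonzero homogeneous Koszul cycle $\sum b_Ie_I$ representing a nonzero class in $H_p(x_1,\dots,x_N;B)$, where $I$ runs over the $p$-element subsets of $\{1,\dots,N\}$. No $b_I$ is a unit, for otherwise some $x_i$ would lie in the ideal generated by the others. Moreover $b_I\neq0$ for some $I$ with $1\notin I$, for otherwise the cycle condition would give $x_1b_I=0$ for all $I$, whereas $B$ is a domain. For this $I$, the cycle has degree at least $w_1+\sum_{i\in I}w_i$, a sum that omits only $e-1$ of the weights. By~\eqref{equation:koszul} we get $a(B)\ge-(e-1)\delta$, contradicting~\eqref{equation:a}.

Hence $N=e$, and $B$ is free over $P$. If $B\neq P$, then some basis element has degree greater than $\delta$, so $a(B)>\delta-w\ge-(e-1)\delta$, which again contradicts~\eqref{equation:a}.
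\end{proof}

\begin{corollary}
\label{corollary:hyperplane}
Let $B$ be a normal graded ring of dimension $e\ge2$ with $\delta(B)\le\delta$, and let $\xi\in\omega_B^{-1}$ be a nonzero homogeneous element of degree at most $-(e-1)\delta$. Then either $\divv\xi=0$ and $B$ has canonical singularities, or $B$ is a polynomial ring and $\divv\xi$ is a hyperplane. In both cases $(\Spec B,\divv\xi)$ is log canonical.
\end{corollary}

\begin{proof}
Suppose $\Omega_B$ contains a nonzero homogeneous element $\theta$ of degree at most $(e-1)\delta$. Then $\xi(\theta)$ is a nonzero element of $B$ of nonpositive degree, hence a unit. So $\divv\xi=0$, and $\omega_B$ is generated by a form that is regular on a resolution.

Otherwise $B=\CC[y_1,\dots,y_e]$ with $\deg y_i\le\delta$, and $\xi=g\,\partial_{y_1}\wedge\dots\wedge\partial_{y_e}$ with
\[
\deg g\ \le\ \sum\deg y_i-(e-1)\delta\ \le\ \min\deg y_i.
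\]
Thus $g$ is a constant or a linear form in the $y_i$.
\end{proof}

\section{A bound that forces \texorpdfstring{$F$}{F}-regular type}
\label{section:bound}

\begin{theorem}
\label{theorem:main}
Let $R$ be a normal graded ring of characteristic zero and dimension $d\ge3$, with an isolated singularity. If $b(R)\le-(d-2)\,\delta(R)$, then $R$ has $F$-regular type.
\end{theorem}

We fix notation for the rest of this section. Write $R=\varGamma_*(X,D)$ and $V\colonequals\Spec R$. Set $\delta\colonequals\delta(R)$ and $r\colonequals-b(R)$, so that $r\ge(d-2)\delta>0$. Choose $0\neq\eta\in{[\omega_R^{-1}]}_{-r}$, and let $\Delta$ be as in~\eqref{equation:delta}.

\begin{lemma}
\label{lemma:simple}
If some component of $\divv\eta$ has multiplicity one, then $R$ has $F$-regular type.
\end{lemma}

\begin{proof}
Let $\Spec B$ be the normalization of such a component. Then $\dim B=d-1$ and $\delta(B)\le\delta$. The rational form $\eta^{-1}$ has degree $r$, so the inverse of its residue is an element of ${[\omega_B^{-1}]}_{-r}$ whose divisor is the different. By Corollary~\ref{corollary:hyperplane} and Theorem~\ref{theorem:kawakita}, the pair $(V,\divv\eta)$ is log canonical near the component, and in particular near the vertex. The locus where it fails to be log canonical is closed and $\CC^\times$-stable, and is therefore empty. So $(X,D'+\Delta)$ is log canonical, and Lemma~\ref{lemma:criterion} applies with $\Theta=\Delta$.
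\end{proof}

To find such a component, we contract extremal rays, as in Fujita's approach to adjunction theory \cite{Fujita:book, Fujita:energy}. Call a birational morphism $f\colon X\to\bar X$ \emph{admissible} if $\bar X$ is normal, projective, and $\QQ$-factorial, the pair $(\bar X,f_*D')$ is klt, and $f$ is an isomorphism over the complement of a finite set. The identity map is admissible.

Given an admissible $f$, let $X^\circ\subseteq\bar X$ be the largest open set over which $f$ is an isomorphism, and use bars to denote pushforwards of divisors. Then
\begin{equation}
\label{equation:bar}
-(K_{\bar X}+\bar D')\ \sim_\QQ\ r\bar D+\bar\Delta.
\end{equation}
The divisor $\bar D$ is ample. Indeed, if $A$ is ample on $\bar X$ and $\epsilon>0$ is small, then $D-\epsilon f^*A$ is ample, so $\bar D-\epsilon A$ has finite stable base locus, and is nef. Set
\[
\bar R\colonequals\varGamma_*(\bar X,\bar D)\qquad\text{and}\qquad\bar V\colonequals\Spec\bar R.
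\]
The inclusion $R\subseteq\bar R$ gives a morphism $\bar V\to V$, which identifies the parts of the two punctured spectra that lie over $X^\circ$.

The rest of $\bar V$ has dimension at most one, and \emph{maps to the vertex of $V$}. To see this, let $x\in\bar X\smallsetminus X^\circ$. For $j$ sufficiently divisible, a general member of $|jD|$ has no exceptional component, and it meets the positive-dimensional set $f^{-1}(x)$. Its pushforward therefore contains $x$. So ${[R]}_j$, which generates an $\frakm$-primary ideal of $R$, vanishes on the cone over $x$.

The next lemma is a weighted version of a familiar estimate for contractions of polarized varieties, compare \cite{AW}.

\begin{lemma}
\label{lemma:fibers}
Let $f\colon X\to\bar X$ be admissible, and let $\phi\colon\bar X\to Z$ be a morphism of projective varieties for which $\bar\Delta$ is $\phi$-ample. Then each positive-dimensional fiber of $\phi$ has dimension at least $d-2=\dim\bar X-1$.
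\end{lemma}

\begin{proof}
Let $j\le r$ be an integer, and set $\Theta\colonequals\bar D'-\{-j\bar D\}$, where the braces denote the fractional part. Then $0\le\Theta\le\bar D'$, so $(\bar X,\Theta)$ is klt, and
\[
\floor{-j\bar D}-(K_{\bar X}+\Theta)\ \sim_\QQ\ (r-j)\bar D+\bar\Delta
\]
is $\phi$-ample. The vanishing theorem \cite[Theorem~1-2-5]{KMM} gives $R^i\phi_*\calO_{\bar X}(\floor{-j\bar D})=0$ for $i>0$.

Suppose the fiber over $z$ has dimension $s\ge1$. Let $F$ be a component of dimension $s$, and let $T$ be the quotient of $\bar R$ that defines the cone over $F$. The sheaf associated to $T(-j)$ is a quotient of $\calO_{\bar X}(\floor{-j\bar D})$, and $R^{s+1}\phi_*$ of any coherent sheaf vanishes at $z$. Hence
\[
{[H^{s+1}_\frakm(T)]}_{-j}\ =\ H^s\big(F,\widetilde{T(-j)}\big)\ =\ 0\qquad\text{for all }\ j\le r.
\]
Since $F$ meets $X^\circ$, the image of $R$ in $T$ has dimension $s+1$, so it contains $s+1$ algebraically independent homogeneous elements of degree at most $\delta$. By~\eqref{equation:jacobian} we obtain $(s+1)\delta>r\ge(d-2)\delta$, that is, $s\ge d-2$.
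\end{proof}

\begin{lemma}
\label{lemma:curve}
Let $f\colon X\to\bar X$ be admissible, and let $\phi\colon\bar X\to Z$ be a morphism with connected fibers onto a smooth curve, for which $\bar\Delta$ is $\phi$-ample. Then $\divv\eta$ has a component of multiplicity one.
\end{lemma}

\begin{proof}
Let $U_z$ be a general fiber of the composite $U\to X\to Z$. It is smooth and connected, so it is the punctured spectrum of a normal graded ring $B$, namely the normalization of the coordinate ring of its closure in $V$. One has $\dim B=d-1$ and $\delta(B)\le\delta$. A local coordinate on $Z$ at $z$ is a rational function on $V$ of degree zero. Contracting $\eta$ with its differential gives an element of ${[\omega_B^{-1}]}_{-r}$ with divisor $(\divv\eta)|_{U_z}$. This divisor is nonzero, since $\bar\Delta$ is $\phi$-ample and $\phi^{-1}(z)\subseteq X^\circ$. It is reduced by Corollary~\ref{corollary:hyperplane}.
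\end{proof}

\begin{lemma}
\label{lemma:point}
Let $f\colon X\to\bar X$ be admissible. Suppose $\bar X$ has Picard number one, and some component of $\bar\Delta$ is not contained in $X^\circ$. Then $\divv\eta$ has a component of multiplicity one.
\end{lemma}

\begin{proof}
Let $\bar\Sigma\subseteq\bar V$ be the cone over this component, and $\Sigma\subseteq V$ the cone over its strict transform. Let $\Spec\bar B$ and $\Spec B$ be the respective normalizations. Then $B\subseteq\bar B$ is a birational extension of graded rings of dimension $e\colonequals d-1$, and $\delta(B)\le\delta$.

We claim that $\omega_{\bar B}$ contains a nonzero homogeneous element $\theta$ of degree at most $(e-1)\delta$. Forms in $\Omega_B$ remain regular on any smooth variety mapping birationally to $\Spec B$, so $\Omega_B\subseteq\omega_{\bar B}$. By Theorem~\ref{theorem:polynomial}, we may therefore assume that $B=\CC[y_1,\dots,y_e]$ with $\deg y_i\le\delta$.

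As $\bar X$ is $\QQ$-factorial, the exceptional locus of $f$ is a divisor, and as $X$ is $\QQ$-factorial, this divisor is $\QQ$-Cartier. By hypothesis it meets the strict transform of our component, and it does not contain that strict transform. Its preimage in the punctured spectrum of $B$ is thus nonempty of pure codimension one, and is the zero set of a homogeneous polynomial $g$ of positive degree. Number the variables so that $\partial g/\partial y_e\neq0$, and set
\[
\theta\ \colonequals\ dy_1\wedge\dots\wedge dy_{e-1}\wedge\frac{dg}{g}.
\]
This is a nonzero form of degree at most $(e-1)\delta$. A point of $\Spec\bar B$ at which $g$ vanishes does not lie over $X^\circ$, so it maps to the vertex of $\Spec B$, and $y_1$ vanishes there as well. The form $(dy_1/y_1)\wedge(dg/g)$ has at most a simple pole along any prime divisor, so $dy_1\wedge dg/g$ has no pole along any prime divisor of $\Spec\bar B$. Hence $\theta\in\omega_{\bar B}$, proving the claim.

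Now view $\eta$ as a rational anticanonical section on $\bar V$. Every prime divisor of $\bar V$ meets the part lying over $X^\circ$, so its divisor $\divv_{\bar V}\eta$ is effective. Set $\Theta\colonequals\divv_{\bar V}\eta-\bar\Sigma\ge0$. It suffices to show that $\Theta=0$.

By~\eqref{equation:bar}, the divisor $-(K_{\bar X}+\bar D')$ is ample, so $H^1(\bar X,\calO_{\bar X})=0$ by Kawamata-Viehweg vanishing. Since $\bar X$ is $\QQ$-factorial of Picard number one, each divisor on $\bar X$ is then $\QQ$-linearly equivalent to a multiple of $\bar D$. So if $\Theta\neq0$, there exist $N>0$ and a homogeneous element $h\in\bar R$ of positive degree with $\divv h=N\Theta$. The $N$-canonical form $h\eta^{-N}$ has divisor $-N\bar\Sigma$. Its residue $\rho$ on $\Spec\bar B$ has degree $Nr+\deg h$, and satisfies $\divv\rho\le0$. But then $\theta^N/\rho$ is a nonzero element of $\bar B$ of degree at most
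\[
N(d-2)\delta-Nr-\deg h\ <\ 0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\Delta=0$, or if $X$ has Picard number one, then $-(K_X+D')$ is ample, and Lemma~\ref{lemma:criterion} applies with $\Theta=0$. Assume that neither holds. By Lemma~\ref{lemma:simple}, it suffices to find a component of $\divv\eta$ of multiplicity one.

Let $f\colon X\to\bar X$ be admissible with $\bar\Delta\neq0$; we start with the identity. By~\eqref{equation:bar}, the divisor $K_{\bar X}+\bar D'+r\bar D$ is not nef. As $\bar D$ is ample, the cone and contraction theorems \cite[Theorem~3.7]{KM} provide the contraction $\phi\colon\bar X\to Z$ of a $(K_{\bar X}+\bar D')$-negative extremal ray on which $\bar\Delta$ is positive.

Suppose $\phi$ is birational. By Lemma~\ref{lemma:fibers} it contracts a prime divisor $E$ to a point. It is thus a divisorial contraction with exceptional locus $E$, and $\phi\circ f$ is admissible by \cite[\S3.7]{KM}. For a curve $C\subseteq E$ one has $E\cdot C<0<\bar\Delta\cdot C$, so a component of $\bar\Delta$ other than $E$ meets $E$. Consequently $\phi_*\bar\Delta$ is nonzero, and has a component passing through the point $\phi(E)$. Replace $f$ by $\phi\circ f$ and repeat.

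The Picard number drops at each step, so eventually $\phi$ is not birational, and then $\dim Z\le1$ by Lemma~\ref{lemma:fibers}. If $Z$ is a curve, apply Lemma~\ref{lemma:curve}. If $Z$ is a point, then $\bar X$ has Picard number one, so at least one divisor was contracted. The last such contraction yields a component of $\bar\Delta$ that is not contained in $X^\circ$, and Lemma~\ref{lemma:point} applies.
\end{proof}

\begin{remark}
The isolated singularity is needed in Theorem~\ref{theorem:main}, for the reason noted in \cite[Remark~3.7]{OWY}. Adjoining $d-2$ variables of degree $\delta$ to the homogeneous coordinate ring of a smooth plane cubic gives a normal ring with $b$-invariant $-(d-2)\delta$ that does not have $F$-regular type. We do not know whether the hypothesis can be dropped when the inequality is strict.
\end{remark}

\section{Standard-graded rings}
\label{section:standard}

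When $\delta(R)=1$, Theorem~\ref{theorem:main} covers the range $b(R)\le2-d$. At the next value there are exceptions, and these can be identified. By a \emph{scroll} over a smooth variety $S$ we mean a pair $(\PP(\calE),\calO(1))$, where $\calE$ is an ample vector bundle on $S$ and $\PP(\calE)=\Proj\Sym\calE$.

\begin{theorem}
\label{theorem:standard}
Let $R$ be a normal graded ring of characteristic zero and dimension $d\ge4$, with an isolated singularity. Assume that $R$ is standard-graded or, more generally, that $\delta(R)=1$. If $b(R)\le3-d$, then the following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $R$ has $F$-regular type;
\item $R$ is Cohen-Macaulay;
\item ${[H^2_\frakm(R)]}_0=0$;
\item $(\Proj R,\calO(1))$ is not a scroll over a curve of positive genus.
\end{enumerate}
\end{theorem}

We use the classification of polarized manifolds due to Fujita, Ionescu, and Sommese; see \cite[(11.2), (11.7), (11.8)]{Fujita:book}, \cite{Ionescu}, and \cite[\S\S7.2--7.3]{BS}.

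\begin{theorem}[Fujita, Ionescu, Sommese]
\label{theorem:adjunction}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n\ge3$. Then one of the following holds:
\begin{enumerate}[\quad\rm(a)]
\item $-K_X$ is ample;
\item $(X,L)$ is a scroll over a smooth curve;
\item there is a morphism $\pi\colon X\to C$ to a smooth curve, each of whose fibers is a quadric in $\PP^n$ on which $L$ restricts to $\calO(1)$;
\item $(X,L)$ is a scroll over a smooth surface;
\item there is a blowup $f\colon X\to X'$ of a finite, possibly empty, set of points of a smooth variety, with exceptional divisor $E$, such that $L=f^*L'-E$ with $L'$ ample. Moreover, either $K_{X'}+(n-2)L'$ is nef, or $(X',L')$ is $(\PP^4,\calO(2))$, or $(\PP^3,\calO(3))$, or a quadric threefold with $\calO(2)$, or a $\PP^2$-bundle over a smooth curve with $L'$ restricting to $\calO(2)$ on the fibers.
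\qed
\end{enumerate}
\end{theorem}

Pairs $(X,\Delta)$ with $-(K_X+\Delta)$ ample and $\Delta$ a reduced simple normal crossing divisor are studied in \cite{Maeda, KFujita}. In our situation $\Delta$ is an arbitrary effective divisor, and the task is to control its singularities.

\begin{proposition}
\label{proposition:polarized}
Let $X$, $L$, and $n$ be as above, and suppose $-K_X-(n-2)L$ is linearly equivalent to an effective divisor $\Delta$. Unless $(X,L)$ is a scroll over a curve of positive genus, there is an effective $\QQ$-divisor $\Theta$ such that $(X,\Theta)$ is log canonical and $-(K_X+\Theta)$ is ample.
\end{proposition}

\begin{proof}
We go through the cases of Theorem~\ref{theorem:adjunction}. In case (a), take $\Theta=0$. In case (b) the curve is $\PP^1$, so $X$ is toric; take $\Theta$ to be the toric boundary minus a small multiple of an effective torus-invariant ample divisor.

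\emph{Case} (c). Here $X$ is a family of quadrics in $\PP(\pi_*L)$, given near a fiber $F$ by an equation $Q_0+tQ_1+\cdots$, with $t$ a local coordinate on $C$. Since $X$ is smooth, the quadric $Q_1$ has no zero on the singular locus of $F$, which is a linear space. So $F$ has at most one singular point; it has rank at least $n$, and is reduced and irreducible. Write $\Delta=H+\pi^*G$, where $G\ge0$ and $H$ contains no fiber. Then $-(K_X+H)\sim(n-2)L+\pi^*G$ is ample, so it suffices to prove that $(X,H)$ is log canonical.

By adjunction, $H$ cuts each fiber $F$ in a hyperplane section. Let $x\in H\cap F$. If $F$ is singular at $x$, the tangent spaces of $X$, $F$, and $\PP^n$ at $x$ coincide, so $H$ is smooth at $x$. If $F$ is smooth at $x$, then $H\cap F$ is either smooth at $x$, or is defined in suitable local coordinates on $F$ by a quadratic form of rank $\rank F-2$. Unless this form has rank one, $(F,H|_F)$ is log canonical at $x$, and hence so is $(X,H)$ by Theorem~\ref{theorem:kawakita}. In the remaining case $n=3$, the fiber $F$ is a quadric cone, and $H\cap F$ is a double line. This line passes through the vertex of $F$, where $H$ is smooth. Thus the locus where $(X,H)$ is not log canonical is finite over $C$.

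For small $\epsilon>0$, this locus is the support of the subscheme $N$ defined by the multiplier ideal $\calJ$ of $(1-\epsilon)H$. On each fiber, $-L-K_X-(1-\epsilon)H$ is numerically equivalent to $(n-3+\epsilon)L$, so $R^1\pi_*(\calJ\otimes L^{-1})=0$ by relative Nadel vanishing. Hence $\pi_*(\calO_N\otimes L^{-1})$ is a quotient of $\pi_*L^{-1}=0$. Since $N$ is finite over $C$, it is empty.

\emph{Case} (d). Let $\pi\colon X=\PP(\calE)\to S$, with $\calE$ ample of rank $n-1$. Then $\Delta\sim L-\pi^*(K_S+\det\calE)$, so $\Delta$ corresponds to a nonzero map
\[
\calF\ \colonequals\ \textstyle\bigwedge^{n-2}\calE\ \to\ \calO_S(-K_S).
\]
Write its image as $\fraka\cdot\calO_S(M)$, where $M=-K_S-G$ with $G\ge0$, and the ideal $\fraka$ has finite cosupport. Accordingly $\Delta=H+\pi^*G$, where $H$ is locally defined by $\sum s_iu_i$, with the $u_i$ homogeneous coordinates on the fibers and the $s_i$ generators of $\fraka$.

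The bundle $\calF$ is ample. For $A$ ample on $S$ and $m\gg0$, the bundle $\Sym^m\calF\otimes\calO_S(-A)$ is globally generated, so $mM-A$ has finite base locus; thus $M$ is ample. For an irreducible curve $\Gamma\subseteq S$ with normalization $\Gamma^\nu$, each line bundle quotient of the pullback of $\calF$ to $\Gamma^\nu$ has positive degree, so
\begin{equation}
\label{equation:curves}
M\cdot\Gamma\ >\ \length(\calO_{\Gamma^\nu}/\fraka\calO_{\Gamma^\nu}).
\end{equation}

Suppose first that $G\neq0$ and $S\neq\PP^2$. Then $K_S+M=-G$ is negative on some extremal rational curve $\Gamma$, and $-K_S\cdot\Gamma>M\cdot\Gamma\ge1$. So $S$ is a $\PP^1$-bundle with fiber $\Gamma$, and $M\cdot\Gamma=1=G\cdot\Gamma$. By~\eqref{equation:curves} one has $\fraka=\calO_S$, so $H$ is a projective subbundle. Moreover $G$ is a section $G_0$ plus a sum of fibers. Take $\Theta\colonequals H+\pi^*G_0$. This is a reduced simple normal crossing divisor, and $\Delta-\Theta$ is nef, as required.

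Now suppose that $G=0$ or $S=\PP^2$. Then $S$ is a del Pezzo surface and $G$ is nef, so it suffices to show that $(X,H)$ is log canonical. We claim that at each of its zeros $x$, the ideal $\fraka$ contains an element defining a smooth curve or a node. Assume that $\fraka\subseteq\frakm_x^2$. By~\eqref{equation:curves}, each curve through $x$ has $M$-degree at least $3$. A del Pezzo surface other than $\PP^2$ has a fibration whose fibers have anticanonical degree $2$, so $S=\PP^2$. By~\eqref{equation:curves} again, $\fraka$ has order at most $2$ on each line through $x$. The quadratic initial forms of elements of $\fraka$ therefore have no common zero, and a general one has distinct roots. This proves the claim, and with it that $\fraka$ has log canonical threshold at least $1$.

Let $\mu\colon\tilde S\to S$ be a log resolution of $\fraka$, with $\fraka\calO_{\tilde S}=\calO_{\tilde S}(-Z)$. On $\PP(\mu^*\calE)$, the crepant pullback of $H$ is the sum of a projective subbundle and the preimage of $Z-K_{\tilde S/S}$. It has simple normal crossing support and coefficients at most $1$, so $(X,H)$ is log canonical.

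\emph{Case} (e). We show that $\Theta=\Delta$ works. The divisor $\Delta'\colonequals f_*\Delta$ is linearly equivalent to $-K_{X'}-(n-2)L'$, and $\Delta=f^*\Delta'-E$. In particular, the points blown up lie on $\Delta'$. If $K_{X'}+(n-2)L'$ is nef, then $\Delta'=0$, so $\Delta=0$. If $X'$ is $\PP^4$ or $\PP^3$, then $\Delta'$ is a hyperplane. If $X'$ is a quadric threefold, then $\Delta'$ is a hyperplane section, with at worst an ordinary double point.

If $X'$ is a $\PP^2$-bundle, then $\Delta'$ is the sum of a $\PP^1$-subbundle $H$ and $m$ fibers, counted with multiplicity. By adjunction, $-K_H$ is the sum of $L'|_H$ and $m$ fibers of $H$. So $H$ is a del Pezzo surface, and its ruling has a section of anticanonical degree at most $2$. This forces $m\le1$.

Thus each point of $\Delta'$ is a smooth point, an ordinary double point, or a transverse intersection of two smooth components. In particular, $(X',\Delta')$ is log canonical. For each of the three types of points, $f^*\Delta'-E$ is a reduced simple normal crossing divisor near $E$. Hence $(X,\Delta)$ is log canonical.
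\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:standard}]
Since $\delta(R)=1$, the ring $R$ is the section ring of an ample line bundle $L$ on the smooth variety $X=\Proj R$, of dimension $n=d-1$. The implications (1)$\implies$(2)$\implies$(3) are clear, and (3)$\implies$(4) holds since ${[H^2_\frakm(R)]}_0=H^1(X,\calO_X)$. As ${[R]}_1\neq0$ and $b(R)\le2-n$, the divisor $-K_X-(n-2)L$ has a nonzero section. Proposition~\ref{proposition:polarized} and Lemma~\ref{lemma:criterion} now give (4)$\implies$(1).
\end{proof}

\section{Counterexamples: sharpness of the bounds}
\label{section:examples}

We begin with Cohen-Macaulay counterexamples to \cite[Conjecture~2.3]{OWY}. In dimension three these are Rees algebras of a complete ideal; for earlier work on the $F$-regularity of Rees algebras, see \cite{HWY}.

\begin{theorem}
\label{theorem:rees}
Fix integers $d\ge3$ and $N\ge0$. In $S\colonequals\CC[x,y]$, set $\ell_i\colonequals x-iy$ for the integers $i=1,\dots,5$, and
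\[
I\ \colonequals\ (x,y)\prod_{i=1}^5(\ell_i,\,y^2)(\ell_i,\,y^3).
\]
Let $R\colonequals S[It_1,\dots,It_{d-2}]$, graded by $\deg x=\deg y=1$ and $\deg t_j=N$. Then $R$ is a normal Cohen-Macaulay graded ring of dimension $d$, with an isolated rational singularity, and
\[
b(R)\ =\ -2-(d-2)N,\qquad\delta(R)\ \le\ N+26.
\]
For all large primes $p$, the reduction of $R$ modulo $p$ is not $F$-pure. In particular, $R$ does not have $F$-regular type.
\end{theorem}

Letting $N$ grow, one sees that the coefficient $d-2$ in Theorem~\ref{theorem:main} cannot be replaced by a smaller real number, even for rings with rational singularities.

\begin{proof}
Set $c\colonequals d-2$. The factors of $I$ are integrally closed, so all powers of $I$ are integrally closed by Zariski's product theorem \cite[Appendix~5]{ZS}. The blowup $Y$ of $I$ is smooth: it is obtained by blowing up the origin of $\Aff^2$, and then two successive infinitely near points on each line $\ell_i=0$. Its exceptional curves correspond to the order valuation and to the monomial valuations with weights $(2,1)$ and $(3,1)$ in the coordinates $(\ell_i,y)$. Their coefficients in $K_{Y/\Aff^2}$ are $1$, $2$, and $3$ respectively. Write $I\calO_Y=\calO_Y(-Z)$. Since $I$ has eleven factors, each coefficient of $Z$ is at least $11$.

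The smooth variety $W\colonequals\Spec_Y\Sym(\calO_Y(-Z)^{\oplus c})$ satisfies $H^0(W,\calO_W)=R$, so $R$ is normal of dimension $d$. The proper morphism $W\to\Spec R$ is an isomorphism wherever one of $x$, $y$, or $ht_j$ with $h\in I$ is invertible, so $R$ has an isolated singularity. For $m\ge0$, the sheaf $\calO_Y(-mZ)$ is globally generated. Since $H^1(Y,\calO_Y)=0$, and coherent cohomology on $Y$ vanishes in degrees greater than one, $\calO_Y(-mZ)$ has no higher cohomology. Hence neither does $\calO_W$, so $R$ has rational singularities and is Cohen-Macaulay. The ideal $I$ is generated in degrees at most $1+5(2+3)=26$, which bounds $\delta(R)$.

Consider $\eta\colonequals\partial_x\wedge\partial_y\wedge\partial_{t_1}\wedge\dots\wedge\partial_{t_c}$, of degree $-2-cN$. If $h$ is a local generator of $\calO_Y(-Z)$, then $ht_1,\dots,ht_c$ are fiber coordinates on $W$. So the divisor of $\eta$ on $W$ is the pullback of $cZ-K_{Y/\Aff^2}$, which is effective, and $\eta\in\omega_R^{-1}$. On the other hand, $\Spec R_x\cup\Spec R_y$ is the complement of a codimension two subset of $\Spec S[t_1,\dots,t_c]$, so each element of $\omega_R^{-1}$ is a polynomial multiple of $\eta$. Thus $b(R)=\deg\eta$.

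For large $p$, the reduction of $R$ is given by the same construction in characteristic $p$. Suppose it is $F$-pure. Then its retract $S[It_1]$ has a Frobenius splitting, which may be taken homogeneous with respect to $t_1$, and so induces a splitting of $Y$. This corresponds to a section $g\,(dx\wedge dy)^{1-p}$ of $\omega_Y^{1-p}$, where $g$ is a polynomial in which the monomial $(xy)^{p-1}$ occurs; see \cite[\S1.3]{BK}. In particular, the homogeneous component $g_0$ of $g$ of degree $2p-2$ is nonzero. Let $v_i$ be the monomial valuation with $v_i(\ell_i)=3$ and $v_i(y)=1$, and let $m_i$ be the multiplicity of $\ell_i$ as a factor of $g_0$. Since the section is regular on $Y$,
\[
2p-2+2m_i\ =\ v_i(g_0)\ \ge\ v_i(g)\ \ge\ 3(p-1).
\]
So $m_i\ge(p-1)/2$ for each $i$, and $2p-2\ge\sum m_i\ge5(p-1)/2$, a contradiction.
\end{proof}

The remaining examples come from the following variant of \cite[Lemma~3.1]{MSW}. The idea of adjoining variables and regrading is taken from there, where it is used to raise the dimension by one or two.

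\begin{lemma}
\label{lemma:construction}
Let $A$ be a normal standard-graded ring of dimension $e\ge2$, with an isolated singularity and $b(A)=0$. Given positive integers $c$ and $\delta$, set
\[
R\ \colonequals\ \CC\big[{[A]}_c\,t_0,\ {[A]}_1\,t_1,\ \dots,\ {[A]}_1\,t_c\big]\ \subseteq\ A[t_0,\dots,t_c],
\]
graded so that ${[A]}_c\,t_0$ has degree $1$, and ${[A]}_1\,t_i$ has degree $\delta$ for $i\ge1$. Then $R$ is a normal graded ring with an isolated singularity, having $A$ as a retract, and
\[
\dim R=e+c,\qquad\delta(R)=\delta,\qquad b(R)=1-c\delta.
\]
If $A$ is Cohen-Macaulay with $a(A)<0$, then $R$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
Set $Y\colonequals\Proj A$ and $W\colonequals\Spec_Y\Sym(\calO_Y(c)\oplus\calO_Y(1)^{\oplus c})$. Then $W$ is smooth of dimension $e+c$, one has $R=H^0(W,\calO_W)$, and $W\to\Spec R$ is the contraction of the zero section to the vertex. So $R$ is normal with an isolated singularity. Setting all $t_i$ other than $t_1$ to zero retracts $R$ onto a copy of $A$. The elements of degree less than $\delta$ do not involve $t_1$, so $\delta(R)=\delta$.

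The zero section has codimension $c+1\ge2$, so
\[
\omega_R^{-1}\ =\ H^0(W,\omega_W^{-1})\ =\ \bigoplus_{j_0,\dots,j_c\ge-1}{[\omega_A^{-1}]}_{cj_0+j_1+\dots+j_c}\ t_0^{j_0}\cdots t_c^{j_c}.
\]
A summand is nonzero precisely when $cj_0+j_1+\dots+j_c\ge0$, and its degree is $j_0+\delta(j_1+\dots+j_c)$. If $j_0\le0$, the degree of a nonzero summand is at least $j_0(1-c\delta)\ge0$. If $j_0\ge1$, it is at least $1-c\delta$, with equality for the exponents $(1,-1,\dots,-1)$. Hence $b(R)=1-c\delta$.

If $A$ is Cohen-Macaulay with $a(A)<0$, then $H^i(Y,\calO_Y(m))=0$ for $i>0$ and $m\ge0$. So $\calO_W$ has no higher cohomology, and $R$ has rational singularities.
\end{proof}

\begin{theorem}
\label{theorem:sharp}
Consider the normal graded rings $R$ of characteristic zero and dimension $d\ge3$ that have an isolated singularity and are not of $F$-regular type.
\begin{enumerate}[\quad\rm(1)]
\item For each $\delta\ge1$, the least value of $b(R)$ among those with $\delta(R)=\delta$ is $1-(d-2)\delta$.
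\item A negative integer $b$ is the $b$-invariant of one that is standard-graded if and only if $b\ge3-d$.
\item A negative integer $b$ is the $b$-invariant of one that is standard-graded and Cohen-Macaulay if and only if $b\ge4-d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{theorem:main} gives the lower bounds in (1) and (2), and also in (3) when $d=3$. Theorem~\ref{theorem:standard} gives the lower bound in (3) when $d\ge4$.

For $e\ge2$, let $A$ be the homogeneous coordinate ring of a smooth hypersurface of degree $e+1$ in $\PP^e$. Then $a(A)=b(A)=0$, and $A$ does not have $F$-regular type, so neither does a ring having $A$ as a retract. For (1), apply Lemma~\ref{lemma:construction} with $e=2$ and $c=d-2$. For (2), apply it with $\delta=1$, $c=1-b$, and $e=d-1+b\ge2$.

For (3), take the same values of $\delta$, $c$, and $e$; now $e\ge3$. Let $Y$ be a general hypersurface of bidegree $(e,1)$ in $\PP^{e-1}\times\PP^1$, and $A$ its homogeneous coordinate ring under the Segre embedding. By \cite[Theorem~3.1]{KSSW}, see also \cite[Remark~3.3]{MSW}, this is a Cohen-Macaulay isolated singularity of dimension $e$ with $a(A)=-1$ that does not have $F$-regular type. The bundle $\omega_Y^{-1}=\calO_Y(0,1)$ has a nonzero section but is not big, so $b(A)=0$, and Lemma~\ref{lemma:construction} applies.
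\end{proof}

\begin{remark}
By Theorems~\ref{theorem:rees} and~\ref{theorem:sharp}, together with \cite[Proposition~3.4]{OWY} in dimension two, the least dimension of a counterexample to \cite[Conjecture~2.3]{OWY} is three for Cohen-Macaulay rings, four for standard-graded rings, and five for rings that are both. For Cohen-Macaulay rings with a fixed value $\delta(R)\ge2$, we have not determined the exact least value of $b(R)$. Theorems~\ref{theorem:main} and~\ref{theorem:rees} give the optimal coefficient of $\delta(R)$.
\end{remark}

\end{document}
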